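# Bounding the infrared ³P₀ tune-out wavelength of ¹⁷⁴Yb with polarizability null measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a tune-out wavelength of the ³P₀ clock state, light traps ground-state atoms and exerts no force on shelved ones. The tune-out measured in ¹⁷⁴Yb at 576.6 nm comes with appreciable Raman loss, and its trap depth was calibrated only to 20%. We derive two-sided bounds on both clock-state polarizabilities from published null measurements, with no model for the unresolved ultraviolet spectrum. They confine a second ³P₀ tune-out to $1000.7\pm2.6$ nm, with a further 0.7 nm standard uncertainty from the inputs. At equal trap depth we estimate six times less Raman loss there, and a conditional upper limit gives a factor of three. The bounds also fix the depth at 576.6 nm to 0.5%, the ³P₀–6s7s ³S₁ matrix element to 0.3%, and the leading dynamic blackbody shift of the Yb clock to $-21.56(20)$ mHz.

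## I. Introduction

The two clock states of alkaline-earth-like atoms can be trapped independently at wavelengths where one of their polarizabilities vanishes [1]. Ground-state tune-outs are known in Sr [2] and Yb [3]. Höhn *et al.* [4] measured a ³P₀ tune-out of ¹⁷⁴Yb at 519.920(9) THz, and a clock-state tune-out has since also been located by atom interferometry [5].

Two limitations remain at the Yb tune-out. First, its light removes shelved atoms at a rate of $8(1)\times10^{-7}\,\mathrm{s^{-1}}$ per Hz of ground-state trap depth [4]. Second, the depth per intensity was calibrated against a light shift with 20% uncertainty [6].

A second zero must lie between the ³P₀ resonances at 649 and 1389 nm, but we know of no measurement of it, nor of a prediction with controlled error. *Ab initio* ³P₀ polarizabilities are uncertain by several percent [7,8]. Empirical models [3,4,9], including recent work on the $J=1$ states [10], let a few adjustable lines stand in for the ultraviolet spectrum and do not bound the resulting error.

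In this work we bound that error and show that the infrared zero scatters much less. The closest earlier work is Beloy's bounds on the static polarizabilities [11] and the combination of static and 759 nm data that Beloy *et al.* used to suppress unknown lines [12]. Matrix elements have been extracted from polarizability zeros before [2,13], and the inequality we use belongs to the classical theory of moment and Padé bounds [14]. Our contribution is to apply it to five Yb constraints at once, which eliminates the three dominant ³P₀ line strengths exactly. No new measurement is reported.

## II. Results

We use atomic units (a.u.) and the variable $x=(f/100\,\mathrm{THz})^2$. The electric-dipole polarizability of $g={}^1\mathrm S_0$ or $e={}^3\mathrm P_0$ is

$$
\alpha(x)=\sum_k\frac{a_kp_k}{p_k-x},\qquad a_k=\frac{2d_k^2}{3\omega_k}\ge0. \tag{1}
$$

Line $k$ has angular frequency $\omega_k$, position $x=p_k$ and reduced matrix element $d_k$. The sum includes core excitations and the continuum. All strengths $a_k$ are nonnegative because neither state has a dipole-allowed decay. One atomic unit gives a trap depth of $0.046871\,\mathrm{Hz/(W/cm^2)}$.

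The ground-state tune-out [3] fixes the total contribution of all unlisted lines to $\alpha_g$ at one frequency. Positivity then bounds it at the others (Sec. S.II). This determines $\alpha_e$ at five nodes $x_0,\dots,x_4$:

- At $x_0=0$, $\alpha_e-\alpha_g=145.726(3)$ [15].
- At the magic wavelengths 759.4, 552.6 and 459.6 nm ($x_1,x_3,x_4$), $\alpha_e=\alpha_g$ [3,16].
- At 576.6 nm ($x_2$), $\alpha_e=0$ [4].

Let A, B and C denote the ³P₀ lines to 5d6s ³D₁, 6s7s ³S₁ and 6s6d ³D₁. Let $y(x)$ be $\alpha_e(x)$ minus the weak, measured 6s8s ³S₁ term. All other lines have $p_k\ge p_e=56.8$, i.e., wavelengths below 398 nm. Define

$$
N(x)=\prod_{k=\mathrm{A,B,C}}(x-p_k),\qquad W(x)=\prod_{i=0}^4(x-x_i),\qquad n_i=\frac{N(x_i)}{W'(x_i)},
$$

and form from the data $z_i=n_i\,y(x_i)$, $M_0=\sum_i z_i$ and $M_1=\sum_i z_ix_i$. We prove in Sec. S.III that, for $x<p_e$ and any $r\ge p_e$,

$$
y(x)=\frac{W(x)}{N(x)}\,[F(x)+T(x)],\qquad F(x)=\sum_i\frac{z_i}{x-x_i}, \tag{2}
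$$

$$
\frac{(2r-x)M_0-M_1}{(r-x)^2}\;\le\;T(x)\;\le\;\frac{M_0}{p_e-x}. \tag{3}
$$

The strengths of A, B, C and of all lines beyond $p_e$ are left arbitrary.

Our results carry two errors. The first, labeled "bound", covers every spectrum compatible with the central input values. The second, labeled "in", is the standard uncertainty propagated from those inputs. Where we combine them in parentheses, we treat the first as a rectangular distribution.

By Eq. (1), $\alpha_e$ is positive below the first resonance and increases from $-\infty$ to $+\infty$ between successive ones. There are therefore exactly two ³P₀ tune-outs at wavelengths above line C at 444 nm. One is that of Ref. [4]. Equations (2) and (3) place the other at

$$
f_\mathrm{IR}=299.6\pm0.8_\mathrm{bound}\pm0.2_\mathrm{in}\ \mathrm{THz}, \tag{4}
$$

or $1000.7\pm2.6_\mathrm{bound}\pm0.7_\mathrm{in}$ nm.

Table I compares the two. Rayleigh scattering of the trapped ground-state atoms per unit depth scales as $f^3\alpha_g$ and is 8.9 times weaker in the infrared. For shelved atoms we give an estimate of the Raman loss and an upper limit. The limit allows arbitrary signs of all amplitudes and rests on stated inequalities for their sizes (Sec. S.IV). The price of the infrared tune-out is a 1.7 times higher intensity and a 1.7 times coarser diffraction limit.

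**Table I. The two ³P₀ tune-outs.** Loss is given in $10^{-7}\,\mathrm{s^{-1}}$ per Hz of depth.

| | 576.6 nm | 1001 nm |
|---|---|---|
| $\alpha_g$ (a.u.) | 275.7(1.3) | 161.6(1.4) |
| Depth [Hz/(W/cm²)] | 12.92(6) | 7.57(7) |
| Relative Rayleigh rate per depth | 1 | 0.11 |
| Raman loss per depth | 8(1), measured [4] | about 1.3; at most 2.5 |

The depth at 576.6 nm is fifty times more precise than the calibration of 15(3) Hz/(W/cm²) used in Ref. [4]. It is consistent with the model value of 13.0 given there without an uncertainty. With this calibration, the measured Raman coefficient changes from $12(3)\times10^{-6}$ to $10.3(1.3)\times10^{-6}\,\mathrm{s^{-1}/(W/cm^2)}$. The calculated value is $10.2\times10^{-6}$ [4].

The residues of Eq. (2) give matrix elements. Its slope at $x=0$ gives the $T^6$ term $\nu_\mathrm{dyn}$ of the blackbody clock shift at 300 K. Table II lists these results.

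**Table II. Derived quantities,** in a.u. unless stated otherwise.

| Quantity | This work (± bound ± in) | Earlier |
|---|---|---|
| $d_\mathrm A$ | $2.765\pm0.016\pm0.004$ | 2.77(4) [12] |
| $d_\mathrm B$ | $1.925\pm0.005\pm0.005$ | 2.0(1) [12] |
| $d_\mathrm C$ | $1.89\pm0.06\pm0.01$ | 1.82(3) [12] |
| $\alpha_g(0)$ | $137.9\pm0.7\pm1.3$ | 134.4–144.2 [11]; 141(3) [8] |
| $\nu_\mathrm{dyn}$ (mHz) | $-21.56\pm0.32\pm0.08$ | $-22.17(34)$ [17] |

All entries except $d_\mathrm C$ improve on the earlier uncertainty. Our $\nu_\mathrm{dyn}=-21.56(20)$ mHz lies 1.5 combined standard deviations from the average of Ref. [17], which includes a direct measurement in a cryogenic clock.

The analysis can be tested in several ways:

- Positivity requires $M_0>0$ and $M_1/M_0\ge56.8$. The data give $M_0\simeq1.64$ and $M_1/M_0\simeq77$.
- The three lifetime-based matrix elements in Table II were not used as inputs, and all agree with our intervals.
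- The differential light shift at 759 nm has a predicted slope of magnitude 22.7–23.1 mHz/GHz per recoil energy of depth. The measured value is 22(1) [16].
- The predicted ratio of differential shifts at the 576.6 nm tune-out and at the clock frequency is 0.995. This is 1.7 standard deviations below the measured 1.014(11) [4].

## III. Summary and conclusion

Existing null measurements locate a second ³P₀ tune-out near 1001 nm, whatever the form of the unresolved spectrum. Both clock states scatter several times less there at equal depth, which favors it for state-selective storage and transport. The same data calibrate the 576.6 nm trap and sharpen two matrix elements and the dynamic blackbody shift.

We have not reduced the 9 GHz uncertainty of the visible tune-out. Equation (4) is a prediction with a much wider interval, and the sixfold Raman gain is an estimate. A measurement of $f_\mathrm{IR}$ would test Eq. (4) and fix $T(x)$ in the infrared, removing the dominant error in $\nu_\mathrm{dyn}$.

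---

# Supplemental Material

## S.I. Input data

**Table S1. Null frequencies.**

| Node | $f$ (THz) | $x$ | Ref. |
|---|---|---|---|
| $x_1$ | 394.799475(35) | 15.586663 | [16] |
| $x_2$ | 519.920(9) | 27.031681 | [4] |
| $x_3$ | 542.50205(19) | 29.430847 | [3] |
| $x_4$ | 652.281(21) | 42.547050 | [3] |
| $x_t$ ($\alpha_g=0$) | 541.8325(5) | 29.358245 | [3] |

**Table S2. Lines treated explicitly.** Positions are from Refs. [18,19].

| State | Upper level | $p_k$ | $a_k$ |
|---|---|---|---|
| $g$ | 6s6p ³P₁ | 29.093790 | 2.37(1) |
| $g$ | 6s6p ¹P₁ | 56.479208 | 100.40(9) [12] |
| $g$ | 28857 cm⁻¹ | 74.8418 | 20.8(8) [12] |
| $g$ | 37415 cm⁻¹ | 125.812 | 1.6(3) |
| $g$ | 40564 cm⁻¹ | 147.884 | 8.0(1.6) |
| $e$ | A | 4.660005 | free |
| $e$ | B | 21.332191 | free |
| $e$ | C | 45.581542 | free |
| $e$ | 6s8s ³S₁ | 53.18685 | 2.4(3) [12] |

*Intercombination line.* The lifetimes compiled in Ref. [9] give $d^2({}^3\mathrm P_1)/d^2({}^1\mathrm P_1)=\beta^2/(1-\beta^2)$ with $|\beta|=0.12905(19)$. Hence $a({}^3\mathrm P_1)=2.369(7)$, which we round to 2.37(1). The single measurement of Ref. [12] gives 2.39(2).

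*Ultraviolet lines.* The last two ground-state strengths follow from decay rates of $1.43\times10^7$ and $1.00\times10^8\,\mathrm{s^{-1}}$ [18]. We assign them 20% uncertainty.

*Thresholds.* We take the known list of low-lying $J=1$ levels to be complete, as in Table IV of Ref. [12]. Unlisted lines then have $p_k\ge p_g=125.812$ for $g$ and $p_k\ge p_e=56.8$ for $e$.

We neglect linewidths and higher multipoles. We also neglect the isotope dependence of the static difference, which was measured in ¹⁷¹Yb; relative isotope shifts of the lines are of order $10^{-5}$.

## S.II. Ground-state polarizability

Let $S(x)$ be the sum of the five listed ground-state terms. For each unlisted line put $\sigma_k=a_kp_k/(p_k-x_t)\ge0$. The condition $\alpha_g(x_t)=0$ gives

$$
R\equiv\sum_k\sigma_k=-S(x_t)=5.3576,
$$

$$
\alpha_g(x)=S(x)+R+(x-x_t)\sum_k\frac{\sigma_k}{p_k-x}.
$$

With $s_k=p_g/p_k\in[0,1]$ and $0\le x<p_g$,

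$$
\frac1{p_k-x}=\frac{s_k-\epsilon_k}{p_g-x},\qquad 
0\le\epsilon_k=\frac{x\,s_k(1-s_k)}{p_g-s_kx}\le\frac{x}{4(p_g-x)}.
$$

Averaging with weights $\sigma_k/R$ yields

$$
\alpha_g(x)=S(x)+R+G(x)\,[s-\epsilon(x)],\qquad G(x)=R\,\frac{x-x_t}{p_g-x}. \tag{S.1}
$$

Here $s\in[0,1]$ is the same at all frequencies, and $0\le s-\epsilon\le1$. Therefore

$$
137.27\le\alpha_g(0)\le138.53,\qquad 275.61\le\alpha_g(x_2)\le275.75.
$$

Across the interval (4), $160.9\le\alpha_g\le162.2$.

The $\epsilon$ term raises $y(x_1)$ by at most 0.024 and lowers $y(x_4)$ by at most 0.11. It changes the other three values by less than 0.001. Up to these corrections, the five data depend linearly on the single unknown $s$.

## S.III. Clock-state polarizability

### A. Proof of Eqs. (2) and (3)

Consider one line with strength $a$ and position $p$. Partial fractions give

$$
\frac{N(x)}{W(x)}\,\frac{ap}{p-x}=\sum_i\frac{n_i}{x-x_i}\,\frac{ap}{p-x_i}+\frac{m}{p-x},\qquad m=\frac{ap\,N(p)}{W(p)}. \tag{S.2}
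$$

The left side is $O(x^{-3})$ at large $x$. The coefficients of $x^{-1}$ and $x^{-2}$ on the right must therefore vanish:

$$
m=\sum_in_i\frac{ap}{p-x_i},\qquad mp=\sum_in_ix_i\frac{ap}{p-x_i}.
$$

For A, B and C we have $m=0$. For $p\ge p_e$ both $N(p)$ and $W(p)$ are positive, so $m\ge0$. On this range $mp/a$ is bounded, and $\sum_ka_k$ is finite, so we may sum over all lines and the continuum. This gives Eq. (2) with

$$
T(x)=\sum_{p_k\ge p_e}\frac{m_k}{p_k-x},\qquad \sum_km_k=M_0,\qquad \sum_km_kp_k=M_1. \tag{S.3}
$$

The upper bound in Eq. (3) follows from $p_k\ge p_e$. The lower bound follows from

$$
\frac1{p-x}-\frac{2r-x-p}{(r-x)^2}=\frac{(p-r)^2}{(p-x)(r-x)^2}\ge0.\qquad\blacksquare
$$

For the given five values and $r=M_1/M_0$, neither bound can be improved. A single line at $r$ attains the lower one. The upper one is approached by a line at $p_e$ together with a line receding to infinity. Both spectra have positive strengths for A, B and C, as Table S4 shows.

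### B. Evaluation

**Table S3. Data entering Eq. (2).**

| $i$ | $y(x_i)$ | $n_i$ | $z_i$ ($s=0$) | $z_i$ ($s=1$) |
|---|---|---|---|---|
| 0 | $281.8536-1.2502s$ | −0.00858840 | −2.42067 | −2.40994 |
| 1 | $182.7762-0.6694s$ | −0.02828143 | −5.16917 | −5.15024 |
| 2 | $-4.8804$ | −0.20538241 | 1.00235 | 1.00235 |
| 3 | $51.4129+0.0040s$ | 0.25270067 | 12.99207 | 12.99308 |
| 4 | $457.0960+0.8486s$ | −0.01044843 | −4.77594 | −4.78480 |

These give $(M_0,M_1)=(1.62864,\,125.691)$ at $s=0$ and $(1.65045,\,125.638)$ at $s=1$. We fix $r=77$. Both bounds are then linear in $s$, so it suffices to evaluate four extreme cases.

The residues of Eq. (2) are

$$
a_k=-\frac{W(p_k)}{p_kN'(p_k)}\,[F(p_k)+T(p_k)],
$$

with prefactors $-336.258$, $-13.9164$ and $-27.4798$ for A, B and C. The slope at the origin is

$$
y'(0)=y(0)\Big[\sum_\mathrm{A,B,C}\frac1{p_k}-\sum_{i\ge1}\frac1{x_i}\Big]+\frac1{n_0}\Big[T(0)-\sum_{i\ge1}\frac{z_i}{x_i}\Big].
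$$

For the slope of $\Delta\alpha=\alpha_e-\alpha_g$, we add 0.045 for the 6s8s line and subtract $\alpha_g'(0)=2.204+0.033s$. Equation (16) of Ref. [12] then gives, at temperature $\Theta=300$ K,

$$
\nu_\mathrm{dyn}=\nu_\mathrm{stat}\,\frac{40\pi^2}{21}\Big(\frac{k_\mathrm B\Theta}{h\times100\,\mathrm{THz}}\Big)^2\frac{\Delta\alpha'(0)}{\Delta\alpha(0)}=-0.63256\,\Delta\alpha'(0)\ \mathrm{mHz},
$$

where $\nu_\mathrm{stat}=-1.25487$ Hz is the static shift [15].

**Table S4. The four extreme cases.**

| $T$ | $s$ | $a_\mathrm A$ | $a_\mathrm B$ | $a_\mathrm C$ | $\Delta\alpha'(0)$ | $x_\mathrm{IR}$ |
|---|---|---|---|---|---|---|
| upper | 0 | 154.13 | 35.10 | 21.87 | 33.703 | 8.930 |
| upper | 1 | 153.74 | 35.03 | 21.87 | 33.591 | 8.938 |
| lower | 0 | 157.09 | 35.33 | 24.44 | 34.585 | 9.014 |
| lower | 1 | 156.62 | 35.26 | 24.43 | 34.451 | 9.020 |

The last column lists the infrared zeros of the four bounding curves. Since $\alpha_e$ is increasing and lies within their envelope, its zero lies between the outermost two. These follow from

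$$
\alpha_e(8.93)\le382.07\,(-0.041569+0.034022)+2.884=0.00,
$$

$$
\alpha_e(9.02)\ge371.98\,(-0.032388+0.024591)+2.890=-0.01,
$$

with $d\alpha_e/dx\simeq46$. The last term in each line is the 6s8s contribution.

The $\epsilon$ corrections move $a_\mathrm A$ and $a_\mathrm C$ by at most 0.02, $a_\mathrm B$ by 0.003, $\Delta\alpha'(0)$ by 0.007 and $x_\mathrm{IR}$ by 0.001. The intervals in the main text include them with their known signs.

## S.IV. Raman scattering

In the Kramers–Heisenberg form used in Refs. [4,20], the rate from ³P₀ to ³P$_J$ at intensity $I$ is

$$
\Gamma_J/I=\kappa\,(f-\delta_J)^3\,|\mathcal A_J(f)|^2,\qquad \mathcal A_J(f)=\sum_ka_k\rho_{kJ}\,g_J(f_k,f), \tag{S.4}
$$

$$
g_J(f_k,f)=\frac{f_k}{2}\left[\frac1{f_k-f}+\frac{(-1)^J}{f_k-\delta_J+f}\right].
$$

Frequencies are in THz, the fine-structure intervals are $\delta_1=21.09$ and $\delta_2=72.61$, and $\kappa=5.357\times10^{-19}\,\mathrm{s^{-1}/(W/cm^2)}$. The factor $\rho_{kJ}$ is the signed ratio of the matrix elements connecting level $k$ to ³P$_J$ and to ³P₀. In $LS$ coupling, $(\rho_{k1}/\sqrt3,\ \rho_{k2}/\sqrt5)$ equals $(1,1)$ for ³S₁, $(\tfrac12,-\tfrac12)$ for ³P₁ and $(-\tfrac12,\tfrac1{10})$ for ³D₁.

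### A. Upper limit

The limit holds at the central input values under three assumptions.

1. The coefficients $\Gamma_{1,2}/I$ at 759 nm do not exceed the calculated $2.86\times10^{-6}$ and $1.54\times10^{-6}$ [4]. The measurements of Ref. [20] correspond to $2.45(30)\times10^{-6}$ and $1.42(22)\times10^{-6}$. Thus $|\mathcal A_1|\le320$ and $|\mathcal A_2|\le294$ at $f_\mathrm m=394.8$ THz.
2. For line A, $|\rho_{\mathrm A1}|\le0.92$ and $|\rho_{\mathrm A2}|\le0.3$. The $LS$ values are 0.87 and 0.22. The first inequality follows if the branching ratio to ³P₀, 0.64(1) [12], exceeds 0.62.
3. For the lines above B, $\sum a_k\rho_{kJ}^2\le(2J+1)\sum a_k$. In $LS$ coupling, ³P and ³D levels satisfy this with a margin of at least four, and only ³S levels reach equality.

Set $w_J=g_J(f_\mathrm B,f)/g_J(f_\mathrm B,f_\mathrm m)$ and $h_J(f_k)=g_J(f_k,f)-w_Jg_J(f_k,f_\mathrm m)$. Line B then drops out:

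$$
\mathcal A_J(f)=w_J\mathcal A_J(f_\mathrm m)+\sum_{k\ne\mathrm B}a_k\rho_{kJ}\,h_J(f_k).
$$

For $298.8\le f\le300.4$, these explicit functions satisfy

$$
w_1\le0.354,\qquad w_2\le0.473,\qquad |h_1(f_\mathrm A)|\le1.25,\qquad |h_2(f_\mathrm A)|\le0.87.
$$

For $f_k\ge f_\mathrm C$ we have $|h_1|\le0.24$, with the maximum at $f_\mathrm C$, and $|h_2|\le0.56$, with the maximum near 840 THz.

The lines above B have total strength $\alpha_e(0)-a_\mathrm A-a_\mathrm B<96$. By the Cauchy–Schwarz inequality and assumption 3, they obey $\sum a_k|\rho_{kJ}|\le96\sqrt{2J+1}$. With $a_\mathrm A\le157.1$,

$$
|\mathcal A_1|\le113.3+180.7+39.9<334,\qquad |\mathcal A_2|\le139.1+41.0+120.2<301.
$$

Equation (S.4) gives $(\Gamma_1+\Gamma_2)/I<1.88\times10^{-6}\,\mathrm{s^{-1}/(W/cm^2)}$. Dividing by a depth of at least 7.54 Hz/(W/cm²) gives the limit in Table I.

### B. Estimate

For a central value we take $LS$ ratios for line A and replace the lines above B by one line at 800 THz. We fix the two remaining amplitudes in each channel with the calculated rates of Ref. [4] at 759 and 576.6 nm. At the latter wavelength, 26% of the total goes to ³P₁. The signs are those of the dominant line B.

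**Table S5. Raman amplitudes.** The last three columns give $g_J$ for each line, and $\mathcal A_J$ in the rows labeled "sum".

| $J$ | Line | $a\rho$ | 394.8 THz | 519.9 THz | 299.6 THz |
|---|---|---|---|---|---|
| 1 | A | −134.6 | −0.786 | −0.506 | −1.507 |
| 1 | B | 65.8 | 3.167 | −4.218 | 1.111 |
| 1 | rest | 8.7 | 0.646 | 1.120 | 0.428 |
| 1 | sum | | 320 | −200 | 280 |
| 2 | A | 34.7 | −0.403 | −0.192 | −1.045 |
| 2 | B | 92.0 | 3.738 | −3.724 | 1.758 |
| 2 | rest | −27.2 | 1.344 | 1.749 | 1.189 |
| 2 | sum | | 293 | −397 | 93 |

The resulting $\rho_{\mathrm B1}=1.87$ and $\rho_{\mathrm B2}=2.61$ are near the $LS$ values of 1.73 and 2.24. The infrared coefficient is $0.96\times10^{-6}\,\mathrm{s^{-1}/(W/cm^2)}$, or $1.3\times10^{-7}\,\mathrm{s^{-1}}$ per Hz of depth. The corresponding calculated value at 576.6 nm is $7.9\times10^{-7}$.

## S.V. Uncertainties from the input data

We propagate each input linearly through Eqs. (S.1), (2) and (3), and keep the larger response of the two interval edges. The ³P₁ strength dominates. At $s=0$, raising it by 0.01 changes the five $y(x_i)$ by $(1.110,\,1.122,\,0,\,0.237,\,1.079)$. The uncertainty of $x_t$ changes $R$ by 0.054. The uncertainties of $x_2$, $x_3$ and $x_4$ are equivalent to errors of 0.028, 0.012 and 0.27 in the respective $y(x_i)$.

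**Table S6. Standard uncertainties.** The first row gives the signed response to an increase of 0.01 in $a({}^3\mathrm P_1)$, so the results can be updated when that lifetime is remeasured.

| Source | $\alpha_g(x_2)$ | $a_\mathrm A$ | $a_\mathrm B$ | $f_\mathrm{IR}$ (THz) | $\nu_\mathrm{dyn}$ (mHz) |
|---|---|---|---|---|---|
| ³P₁ strength | +1.24 | +0.41 | +0.18 | −0.18 | −0.064 |
| Other ground-state lines | 0.08 | 0.24 | 0.04 | 0.08 | 0.043 |
| Null frequencies and 6s8s line | 0.06 | 0.11 | 0.03 | 0.06 | 0.018 |
| Quadrature sum | 1.25 | 0.49 | 0.19 | 0.21 | 0.08 |
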